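\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\title{Small realizations of graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\st}{\mathsf{S}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\Zono}{\mathsf{Zono}}
\newcommand{\Brk}{\mathsf{Break}}
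\newcommand{\Dep}{\mathsf{Depth}}
\newcommand{\va}{\mathbf{a}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{abstract}
A graph associahedron is a polytope whose vertices are indexed by the search trees on a connected graph, and whose edges are the rotations between them. Its classical realizations can have exponentially large coordinates, and their known linear descriptions have exponential size. We show that both difficulties can be avoided, for all graphs and without changing the normal fan.

For a connected graph with $n$ vertices and $m$ edges, we construct a graph associahedron with integer coordinates between $1$ and $n^3/2$, which is the projection of a polytope defined by at most $5nm$ inequalities. Its right hand sides count connected pairs of vertices and independent cycles. The cubic bound is optimal for this normal fan, and no Minkowski sum of faces of the standard simplex achieves a polynomial bound in general. In contrast, we prove that the convex hull of the depth vectors of the search trees can have extension complexity $2^{\Omega(n/\log n)}$, already on trees of diameter~$4$.
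\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected graph with $n$ vertices and $m$ edges. The \emph{graph associahedron} of $\G$, introduced by M.~Carr and S.~Devadoss~\cite{CarrDevadoss}, is a simple polytope with one facet for each proper connected set of vertices of $\G$, and one vertex for each search tree on $\G$. Paths, cycles and complete graphs give associahedra, cyclohedra and permutahedra. Explicit realizations were obtained in~\cite{Devadoss, Postnikov, FeichtnerSturmfels, Zelevinsky}. They share the same normal fan, called the \emph{nested fan}.

These realizations are large in two ways. The first concerns their coordinates, which sum to $3^{n-2}$ in~\cite{Devadoss} and to the number of connected vertex sets in~\cite{Postnikov, FeichtnerSturmfels}. The second concerns their linear descriptions. The \emph{extension complexity} of a polyhedron is the least number of inequalities needed to describe a polyhedron which projects onto it~\cite{Yannakakis}. It can be far smaller than the number of facets: M.~Goemans~\cite{Goemans} proved that it is $\Theta(n\log n)$ for the permutahedron. However, a normal fan coarsening the braid fan gives no such guarantee, since some matroid polytopes have exponential extension complexity~\cite{Rothvoss}.

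For some graphs, much smaller realizations exist. J.-L.~Loday's associahedron~\cite{Loday} has quadratic coordinates and is a Minkowski sum of quadratically many simplices. V.~Pilaud extended this to all trees by using one simplex per path~\cite{Pilaud-signed}, and then to the graphs in which every cycle induces a clique~\cite{Pilaud-removahedra}. The latter are exactly the graphs for which the right hand sides of the permutahedron realize the nested fan. For arbitrary graphs, to our knowledge, no subexponential bound was known either for the integer coordinates or for the extension complexity of a graph associahedron.

We obtain polynomial bounds for both, with a single polytope. To the right hand side $\binom{|U|+1}{2}$ of the permutahedron, we add $\binom{n}{2}$ times the number of independent cycles of the subgraph induced by~$U$. The resulting polytope $\Asso(\G)$ realizes the nested fan, and its coordinates are integers between $1$ and $n^3/2$ (Theorem~\ref{thm:realization}). Up to a translation, it is the Minkowski sum of the polytopes of break divisors of all multigraphs obtained by adding one edge to $\G$.

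We then describe $\Asso(\G)$ by $2n-1$ copies of the graphical zonotope of $\G$, together with some nonnegativity constraints. This bounds its extension complexity by $5nm$ (Theorem~\ref{thm:extension}), which is the order of R.~K.~Martin's formulation of the spanning tree polytope~\cite{Martin}. We do not know whether this bound is optimal.

The bound on the coordinates is optimal. For some graphs, every lattice polytope with the nested fan has a coordinate whose range is of order $n^3$ (Theorem~\ref{thm:cubic}). If the polytope is required to be a Minkowski sum of faces of the standard simplex, the range can even be forced to be exponential.

Finally, we consider a second polytope defined by search trees, the convex hull of their depth vectors. Minimizing a nonnegative linear function over it is the problem of finding an optimal static search tree, studied for trees by B.~A.~Berendsohn and L.~Kozma~\cite{BerendsohnKozma}. I.~Golinsky proposed a linear program of polynomial size for this problem, and Y.~Sadeh, H.~Kaplan and U.~Zwick showed that it is not always exact~\cite{SadehKaplanZwick}. We prove that no extended formulation of polynomial size is exact (Theorem~\ref{thm:depth}).

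\section{Search trees and the nested fan}

We fix a connected simple graph $\G=(V,E)$ with $n\ge2$ vertices and $m$ edges. For $U\subseteq V$, we write $\G[U]$ for the induced subgraph, $E(U)$ for its set of edges, $\one_U\in\R^V$ for the characteristic vector of $U$, and $x(U):=\sum_{u\in U}x_u$. We abbreviate $\one:=\one_V$. The \emph{components} of $U$ are the vertex sets of the connected components of $\G[U]$, and $U$ is a \emph{tube} if it has exactly one component.

The material of this section is standard. It combines J.~Edmonds' greedy algorithm~\cite{Edmonds} with the description of the walls of the nested fan. See~\cite{MortonEtAl, PadrolPilaudPoullot} for more complete accounts. We include the proofs of the facts that we use.

\subsection{Search trees}

\begin{definition}
A \emph{search tree} on $\G$ is a rooted tree on $V$ obtained by choosing a root $r\in V$ and attaching below $r$ a search tree on each component of $V\ssm\{r\}$.
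\end{definition}

A search tree is determined by the tubes $D(v)$ formed by a vertex $v$ and its descendants. A linear order $\prec$ on $V$ defines a search tree $\st(\prec)$, by always choosing the largest vertex as the root. In this tree, $D(v)$ is the component of $v$ in the \emph{prefix} $\set{u}{u\preceq v}$.

The \emph{chamber} of $\prec$ is the cone $\C(\prec):=\set{c\in\R^V}{c_u\le c_v\text{ for all }u\prec v}$. For a search tree $\st$, the chambers with $\st(\prec)=\st$ subdivide the cone
\[
\C(\st):=\set{c\in\R^V}{c_u\le c_v\text{ for all }v\in V\text{ and }u\in D(v)}.
\]

\begin{definition}
The \emph{nested fan} of $\G$ is the fan whose maximal cones are the cones $\C(\st)$. A \emph{$\G$-associahedron} is a polytope in $\R^V$ whose outer normal fan is the nested fan of $\G$.
\end{definition}

Given $K\subseteq V$ and distinct vertices $i,j\notin K$, we say that $i$ and $j$ are \emph{linked by $K$} if they lie in the same component of $K\cup\{i,j\}$.

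\begin{lemma}
\label{lem:walls}
Let $\prec$ be an order which starts with the elements of $K$, followed by $i$ and then $j$. Let $\prec'$ be obtained by exchanging $i$ and $j$. Then $\st(\prec)\ne\st(\prec')$ if and only if $i$ and $j$ are linked by~$K$.
\end{lemma}

\begin{proof}
The tubes $D(v)$ for $v\notin\{i,j\}$ are the same for both orders. If $i$ and $j$ are not linked, so are $D(i)$ and $D(j)$. If they are linked, then $i\in D(j)$ holds for $\prec$ and fails for $\prec'$.
\end{proof}

\subsection{Admissible functions}

Consider a function $f:2^V\to\R$ with $f(\varnothing)=0$. Its \emph{second differences} are the numbers
\[
\partial_{ij}f(K):=f(K\cup\{i,j\})-f(K\cup\{i\})-f(K\cup\{j\})+f(K)
\]
for distinct $i,j\notin K$. For pairwise disjoint sets $K$, $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_\ell\}$, a telescoping sum gives
\begin{equation}
\label{eq:telescope}
f(K\cup A\cup B)-f(K\cup A)-f(K\cup B)+f(K)=\sum_{p,q}\partial_{a_pb_q}f(K_{pq}),
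\end{equation}
where $K_{pq}:=K\cup\{a_1,\dots,a_{p-1}\}\cup\{b_1,\dots,b_{q-1}\}$.

\begin{definition}
The function $f$ is \emph{admissible} if $\partial_{ij}f(K)>0$ whenever $i$ and $j$ are linked by $K$, and $\partial_{ij}f(K)=0$ otherwise.
\end{definition}

By~\eqref{eq:telescope}, an admissible function has the following two properties:
\begin{enumerate}[(P1)]
\item the increment $f(K\cup\{v\})-f(K)$ is nondecreasing in $K\subseteq V\ssm\{v\}$;
\item the value $f(U)$ is the sum of the values of $f$ on the components of $U$.
\end{enumerate}
We denote by $\va_f(\prec)$ the unique point $x\in\R^V$ with $x(U)=f(U)$ for all prefixes $U$ of $\prec$. For two orders as in Lemma~\ref{lem:walls}, we have
\begin{equation}
\label{eq:edge}
\va_f(\prec')-\va_f(\prec)=\partial_{ij}f(K)\cdot(e_i-e_j).
\end{equation}
Moreover, if $v_1\prec\dots\prec v_n$, then any $c,x\in\R^V$ satisfy
\begin{equation}
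\label{eq:abel}
\langle c,x\rangle=c_{v_n}\,x(V)-\sum_{k<n}(c_{v_{k+1}}-c_{v_k})\,x(\{v_1,\dots,v_k\}).
\end{equation}

\begin{proposition}
\label{prop:admissible}
If $f$ is admissible, then
\[
P(f):=\set{x\in\R^V}{x(V)=f(V)\text{ and }x(U)\ge f(U)\text{ for all tubes }U}
\]
is a $\G$-associahedron, whose vertices are the points $\va_f(\prec)$. Conversely, for any $\G$-associahedron~$P$, the function $f(U):=\min_{x\in P}x(U)$ is admissible and $P=P(f)$.
\end{proposition}

\begin{proof}
Let $f$ be admissible, let $x:=\va_f(\prec)$, and set $K_v:=\set{u}{u\prec v}$. By (P1), any $U\subseteq V$ satisfies
\[
x(U)=\sum_{v\in U}\big(f(K_v\cup\{v\})-f(K_v)\big)\ge\sum_{v\in U}\big(f((K_v\cap U)\cup\{v\})-f(K_v\cap U)\big)=f(U).
\]
Thus $\va_f(\prec)\in P(f)$. By (P2), the inequality $x(U)\ge f(U)$ is valid on $P(f)$ for all $U\subseteq V$. It then follows from~\eqref{eq:abel} that $\va_f(\prec)$ is the only maximizer on $P(f)$ of any $c$ in the interior of $\C(\prec)$. Hence the points $\va_f(\prec)$ are the vertices of $P(f)$, and their normal cones are unions of chambers. By Lemma~\ref{lem:walls} and~\eqref{eq:edge}, two adjacent chambers lie in the same normal cone exactly when they lie in the same cone $\C(\st)$. In a convex union of chambers, any two chambers are joined by a sequence of adjacent ones, obtained by following a generic segment. The two families of cones therefore coincide.

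Conversely, let $P$ be a $\G$-associahedron. The chamber $\C(\prec)$ contains $-\one_U$ for every prefix $U$ of~$\prec$. The vertex of $P$ whose normal cone contains $\C(\prec)$ thus minimizes $x(U)$ for all these prefixes, so it is $\va_f(\prec)$. By Lemma~\ref{lem:walls} and~\eqref{eq:edge}, we get that $\partial_{ij}f(K)\ne0$ exactly when $i$ and $j$ are linked by~$K$. For $\prec$ as in Lemma~\ref{lem:walls} and $x=\va_f(\prec)$, the inequality $x(K\cup\{j\})\ge f(K\cup\{j\})$ reads $\partial_{ij}f(K)\ge0$. So $f$ is admissible, and $P$ has the same vertices as $P(f)$.
\end{proof}

\section{A realization by pairs and cycles}

We now construct an admissible function with small integer values.

\subsection{Vertex and facet descriptions}

For $U\subseteq V$ with components $U_1,\dots,U_k$, define
\[
\pi(U):=\sum_{h=1}^k\binom{|U_h|}{2}\qquad\text{and}\qquad\beta(U):=|E(U)|-|U|+k.
\]
Thus $\pi(U)$ counts the pairs of distinct vertices connected in $\G[U]$. The \emph{cycle rank} $\beta(U)$ counts the edges of $\G[U]$ outside a maximal forest. We set
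\[
\lambda:=\binom{n}{2}\qquad\text{and}\qquad z(U):=|U|+\pi(U)+\lambda\,\beta(U).
\]
For a tube $U$, this is $z(U)=\binom{|U|+1}{2}+\lambda\,(|E(U)|-|U|+1)$.

For a vertex $v$ of a search tree $\st$, let
\begin{itemize}
\item $p(v)$ be the number of pairs of distinct vertices whose lowest common ancestor is $v$, where each vertex is considered as an ancestor of itself;
\item $d(v)$ be the number of neighbors of $v$ in $\G$ which belong to $D(v)$;
\item $k(v)$ be the number of children of $v$.
\end{itemize}
We define the point $\va(\st)\in\R^V$ by
\[
\va(\st)_v:=1+p(v)+\lambda\,\big(d(v)-k(v)\big).
\]

\begin{theorem}
\label{thm:realization}
The following two descriptions define the same polytope $\Asso(\G)$:
\begin{enumerate}[(i)]
\item the convex hull of the points $\va(\st)$, where $\st$ ranges over the search trees on $\G$;
\item the set of $x\in\R^V$ such that $x(V)=z(V)$ and $x(U)\ge z(U)$ for all tubes $U$.
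\end{enumerate}
Its normal fan is the nested fan of $\G$. The coordinates of its vertices are integers, and
\[
1\le\va(\st)_v\le1+\binom{n}{2}\deg_\G(v)\le\frac{n^3}{2}.
\]
\end{theorem}

\begin{example}[Trees]
If $\G$ is a tree, then $\beta=0$. The polytope $\Asso(\G)$ is then the unsigned tree associahedron of~\cite{Pilaud-signed}, whose coordinates count paths in search trees. For a path, it is the associahedron of~\cite{Loday}.
\end{example}

\begin{example}[Cycles]
If $\G$ is a cycle, then $\beta$ vanishes except on $V$. We obtain a cyclohedron from the inequalities $x(U)\ge\binom{|U|+1}{2}$ for the proper arcs $U$, in the hyperplane $x(V)=n^2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:realization}}

The second differences of $\pi$ can be negative. The next lemma shows that this only happens when that of $\beta$ is positive.

\begin{lemma}
\label{lem:differences}
Assume that $i$ and $j$ are linked by $K$. Let $C_1,\dots,C_t$ be the components of $K$ adjacent to both $i$ and $j$. Let $A$ consist of $i$ and of the components of $K$ adjacent to $i$ but not to $j$, and define $B$ symmetrically. Let $\varepsilon:=1$ if $ij\in E$ and $\varepsilon:=0$ otherwise. Then
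\[
\partial_{ij}\pi(K)=|A|\,|B|-\sum_{g<h}|C_g|\,|C_h|\qquad\text{and}\qquad\partial_{ij}\beta(K)=\varepsilon+t-1.
\]
\end{lemma}

\begin{proof}
Let $C:=C_1\cup\dots\cup C_t$. The sets $A\cup C$, $B\cup C$ and $A\cup B\cup C$ are components of $K\cup\{i\}$, $K\cup\{j\}$ and $K\cup\{i,j\}$ respectively. A pair with one vertex in $A$ and one in $B$ is connected only in $K\cup\{i,j\}$, and contributes $1$ to $\partial_{ij}\pi(K)$. A pair with vertices in two distinct sets $C_g$ and $C_h$ is connected in these three sets but not in $K$, and contributes $-1$. A pair inside one set $C_h$ contributes~$0$. For a pair in $A\cup C$ which meets $A$, adding $j$ changes nothing, whether or not $i$ is present. Such a pair contributes $0$, and so does a pair in $B\cup C$ which meets $B$. The remaining pairs are affected neither by $i$ nor by $j$.

When we add a vertex to a set, the cycle rank increases by the number of its neighbors in the set, minus the number of components containing these neighbors. Suppose that $j$ has $d$ neighbors in $K$ and that $B\ssm\{j\}$ has $q$ components. The increase is $d-(q+t)$ when $j$ is added to $K$, and $d+\varepsilon-(q+1)$ when it is added to $K\cup\{i\}$. The difference is $\varepsilon+t-1$.
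\end{proof}

For trees, only the term $|A|\,|B|$ remains. This is the edge length computed in~\cite{Pilaud-signed}.

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
The function $z$ is additive over components. Hence $\partial_{ij}z(K)=0$ when $i$ and $j$ are not linked by $K$. When they are linked, we have $\varepsilon+t\ge1$, and Lemma~\ref{lem:differences} gives
\[
\partial_{ij}z(K)=|A|\,|B|+\lambda\,(\varepsilon+t-1)-\sum_{g<h}|C_g|\,|C_h|.
\]
If $t\le1$, the last sum is empty. If $t\ge2$, it counts distinct pairs of vertices, so it is at most $\lambda\le\lambda\,(\varepsilon+t-1)$. In both cases $\partial_{ij}z(K)\ge|A|\,|B|\ge1$. Thus $z$ is admissible. By Proposition~\ref{prop:admissible}, description (ii) defines a $\G$-associahedron with vertices $\va_z(\prec)$.

Let $\st=\st(\prec)$. By (P2), the coordinate $v$ of $\va_z(\prec)$ is $z(D(v))-z(D(v)\ssm\{v\})$. The components of $D(v)\ssm\{v\}$ are the tubes of the children of $v$. Adding $v$ thus increases $\pi$ by $p(v)$ and $\beta$ by $d(v)-k(v)$, so that $\va_z(\prec)=\va(\st)$. The bounds follow from $0\le p(v)\le\lambda$ and $0\le d(v)-k(v)\le\deg_\G(v)-1$.
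\end{proof}

\subsection{Spanning trees and Minkowski decomposition}
\label{subsec:spanningTrees}

The vertices of $\Asso(\G)$ can also be read from spanning trees. Fix an order $\prec$. Going through its prefixes by increasing size, and extending a maximal forest at each step, we obtain a spanning tree $\Y$ of $\G$ whose restriction to each prefix $U$ is a maximal forest of $\G[U]$. We orient each edge outside $\Y$ towards its larger endpoint, and we denote by $b(\prec)\in\R^V$ the indegree vector of these oriented edges. For distinct $u,v\in V$, we denote by $w(u,v)$ the largest vertex of the path from $u$ to $v$ in $\Y$, endpoints included.

\begin{lemma}
\label{lem:spanningTree}
We have $\displaystyle\va_z(\prec)=\one+\lambda\,b(\prec)+\sum_{\{u,v\}}e_{w(u,v)}$, where the sum is over pairs of distinct vertices.
\end{lemma}

\begin{proof}
Let $U$ be a prefix. The edges outside $\Y$ with head in $U$ are those with both endpoints in $U$, and there are $\beta(U)$ of them. The vertex $w(u,v)$ is in $U$ if and only if the path from $u$ to $v$ in $\Y$ is contained in $U$. By the choice of $\Y$, this happens if and only if $u$ and $v$ are connected in $\G[U]$. The coordinates in $U$ of the right hand side therefore sum to $z(U)$.
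\end{proof}

A \emph{break divisor} of a connected multigraph $\mathsf{H}$ is the indegree vector of an orientation of the complement of a spanning tree~\cite{MikhalkinZharkov, AnBakerKuperbergShokrieh}. Let $\Brk(\mathsf{H})$ be the convex hull of the break divisors. We denote by $\G+uv$ the multigraph obtained by adding a new edge between $u$ and $v$.

\begin{proposition}
We have the Minkowski decomposition
\[
\Asso(\G)=\one+\sum_{\{u,v\}}\Brk(\G+uv).
\]
\end{proposition}

\begin{proof}
Let $\beta_{uv}$ be the cycle rank function of $\G+uv$. Any break divisor $x$ of $\G+uv$ satisfies $x(U)\ge\beta_{uv}(U)$ for all $U$, with equality for $U=V$. The construction of $b(\prec)$, applied to $\G+uv$, gives a break divisor with equality on all prefixes of $\prec$. This divisor is $\va_{\beta_{uv}}(\prec)$. By~\eqref{eq:abel}, it maximizes any $c\in\C(\prec)$ over $\Brk(\G+uv)$.

Now $\beta_{uv}(U)-\beta(U)$ is $1$ if $u$ and $v$ lie in the same component of $U$, and $0$ otherwise. Hence $z(U)=|U|+\sum_{\{u,v\}}\beta_{uv}(U)$. Since $\va_f(\prec)$ is linear in $f$, the two sides of the statement have the same support function on each chamber.
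\end{proof}

\begin{example}[Trees, continued]
If $\G$ is a tree, then $\G+uv$ has a single cycle, and $\Brk(\G+uv)$ is the simplex spanned by the vertices of the path from $u$ to $v$. We recover the decomposition over paths of~\cite{Pilaud-signed}.
\end{example}

\section{A compact extended formulation}

The \emph{extension complexity} $\xc(P)$ of a polyhedron $P$ is the least number of inequalities in a system of linear equations and inequalities whose solution set has $P$ as an affine image. It does not increase when we pass to a face or to an affine image of $P$.

Our formulation is built from the \emph{graphical zonotope} $\Zono(\G):=\sum_{uv\in E}[e_u,e_v]$. This is the convex hull of the indegree vectors of the orientations of $\G$. It is an affine image of the cube $[0,1]^E$, so $\xc(\Zono(\G))\le2m$. Any $y\in\Zono(\G)$ satisfies
\begin{equation}
\label{eq:zonotope}
y(U)\ge|E(U)|\quad\text{for all }U\subseteq V,\qquad\text{with equality for }U=V.
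\end{equation}

In this section, we identify $V$ with $\{1,\dots,n\}$ in an arbitrary way, and we write $\one_{>r}:=\sum_{u>r}e_u$. We consider the following system in the unknown vectors $b,t^1,\dots,t^{n-1}\in\R^V$:
\begin{align}
b+\one-e_r&\in\Zono(\G)&&\text{for }1\le r\le n,\label{eq:LP1}\\
b+\one-e_r+\frac{t^r-\one_{>r}}{n-r}&\in\Zono(\G)&&\text{for }1\le r<n,\label{eq:LP2}\\
t^r&\in\R_{\ge0}^V&&\text{for }1\le r<n.\label{eq:LP3}
\end{align}
The use of one fractional orientation per root $r$ in~\eqref{eq:LP1} is due to R.~K.~Martin~\cite{Martin}. See also~\cite{AnBakerKuperbergShokrieh} for the relation between break divisors and orientations. The role of~\eqref{eq:LP2} is to bound the deficit of $t^r$ on a tube by the excess of $b$ on this tube.

\begin{theorem}
\label{thm:extension}
The polytope $\Asso(\G)$ is the image of the solution set of~\eqref{eq:LP1}--\eqref{eq:LP3} under the map
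\[
(b,t^1,\dots,t^{n-1})\longmapsto x:=\one+\lambda\,b+\sum_{r<n}t^r.
\]
Consequently,
\[
\xc(\Asso(\G))\le(2n-1)\,\xc(\Zono(\G))+n(n-1)\le5nm.
\]
\end{theorem}

\begin{proof}
We first show that the image $x$ of a solution lies in $\Asso(\G)$. Let $U$ be a tube, and set $s:=b(U)-\beta(U)$. Since $\beta(U)=|E(U)|-|U|+1$, any $r\in U$ satisfies
\[
(b+\one-e_r)(U)=b(U)+|U|-1=|E(U)|+s.
\]
Thus $s\ge0$ by~\eqref{eq:zonotope} and~\eqref{eq:LP1}. Similarly, \eqref{eq:zonotope} and~\eqref{eq:LP2} give
\[
t^r(U)\ge\big|\set{u\in U}{u>r}\big|-(n-r)\,s\qquad\text{for }r\in U\ssm\{n\}.
\]
For $r\notin U$, we have $t^r(U)\ge0$ by~\eqref{eq:LP3}. Since $s\ge0$ and $\sum_{r<n}(n-r)=\lambda$, these inequalities add up to $\sum_{r<n}t^r(U)\ge\binom{|U|}{2}-\lambda s$. Therefore
\[
x(U)\ge|U|+\lambda\,\big(\beta(U)+s\big)+\binom{|U|}{2}-\lambda s=z(U).
\]
For $U=V$, the equality in~\eqref{eq:zonotope} gives $s=0$ and $t^r(V)=n-r$, so $x(V)=z(V)$. Hence $x\in\Asso(\G)$.

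Since the image is convex, it remains to reach each vertex $\va_z(\prec)$. With the notation of Section~\ref{subsec:spanningTrees}, we choose
\[
b:=b(\prec)\qquad\text{and}\qquad t^r:=\sum_{u>r}e_{w(r,u)}.
\]
Then~\eqref{eq:LP3} holds, and $x=\va_z(\prec)$ by Lemma~\ref{lem:spanningTree}. Fix $r$. Keep the orientation of the edges outside~$\Y$, and orient $\Y$ away from $r$. The indegree vector of this orientation of $\G$ is $b+\one-e_r$, which proves~\eqref{eq:LP1}. For $u>r$, the path from $w(r,u)$ to $u$ in $\Y$ is a directed path, possibly with no edge. Reversing it gives an orientation with indegree vector
\[
b+\one-e_r+e_{w(r,u)}-e_u.
\]
The average of these $n-r$ points of $\Zono(\G)$ is the left hand side of~\eqref{eq:LP2}.

The system consists of $2n-1$ memberships in $\Zono(\G)$ and $n(n-1)$ inequalities. The last bound follows from $\xc(\Zono(\G))\le2m$ and $n-1\le m$.
\end{proof}

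Since $\xc(P)$ is at least the binary logarithm of the number of vertices of a polytope $P$~\cite{Goemans}, every realization for the complete graph needs $\Omega(n\log n)$ inequalities. This leaves a polynomial gap with Theorem~\ref{thm:extension}.

\begin{question}
Does every connected graph on $n$ vertices have a graph associahedron of extension complexity $O(n^2)$?
\end{question}

\section{Lower bounds on the coordinates}

The \emph{width} of a polytope $P\subset\R^V$ is the largest value of $\max_{x\in P}x_v-\min_{x\in P}x_v$ for $v\in V$. A \emph{lattice} polytope is a polytope whose vertices have integer coordinates.

\subsection{Cubic width is necessary}

For $k,\ell\ge1$, let $\G_{k,\ell}$ be the graph formed by two disjoint paths $a_1,\dots,a_k$ and $b_1,\dots,b_k$, and by $\ell$ further vertices, each adjacent exactly to $a_1$ and $b_1$. It has $2k+\ell$ vertices and maximum degree at most $\ell+1$.

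\begin{theorem}
\label{thm:cubic}
Every lattice $\G_{k,\ell}$-associahedron has width at least $k^2\ell/2$. Hence the least $W(n)$ such that every connected graph $\G$ on $n\ge3$ vertices has a lattice $\G$-associahedron of width at most $W(n)$ satisfies
\[
\frac12\left\lfloor\frac n3\right\rfloor^3\le W(n)\le\frac{n^3}{2}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:admissible}, the polytope is $P(f)$ for an admissible function $f$ with integer values. After a translation, each coordinate has minimum $0$, so $f$ vanishes on singletons. By (P1), the function $f$ is then nondecreasing.

Let $A$ and $B$ be the vertex sets of the two paths, and let $w$ be one of the $\ell$ other vertices. Apply~\eqref{eq:telescope} with $K=\{w\}$. The vertices $a_p$ and $b_q$ are always linked by $K_{pq}$, so each of the $k^2$ terms is a positive integer. Using monotonicity and (P2), we get
\[
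f(A\cup B\cup\{w\})\ge f(A\cup\{w\})+f(B\cup\{w\})+k^2\ge f(A)+f(B)+k^2=f(A\cup B)+k^2.
\]
We now add the $\ell$ vertices $w$ one after the other. By (P1), this yields $f(V)\ge f(A\cup B)+k^2\ell$. These vertices are isolated in $V\ssm\{a_1,b_1\}$, so
\[
f(V\ssm\{a_1,b_1\})=f(A\ssm\{a_1\})+f(B\ssm\{b_1\})\le f(A\cup B).
\]
If $a_1$ and $b_1$ are the last two elements of $\prec$, the vertex $x=\va_f(\prec)$ thus satisfies $x_{a_1}+x_{b_1}\ge k^2\ell$. This proves the first claim. The second follows from the choice $k=\lfloor n/3\rfloor$ and $\ell=n-2k$, together with Theorem~\ref{thm:realization}.
\end{proof}

\begin{remark}
Taking $\ell\le k$ shows that the linear dependence on the maximum degree in Theorem~\ref{thm:realization} is also optimal up to a constant factor. These lower bounds concern the nested fan. We do not address realizations of the same face lattice with other normal fans.
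\end{remark}

\subsection{Sums of simplices}

For $\varnothing\ne U\subseteq V$, let $\triangle_U:=\conv\set{e_u}{u\in U}$. The realizations of~\cite{Postnikov, FeichtnerSturmfels} are Minkowski sums of such simplices, and the choice of summands is studied in~\cite{Pilaud-removahedra}. The next statement shows that Theorem~\ref{thm:realization} cannot be obtained by selecting or dilating them.

\begin{proposition}
\label{prop:simplices}
If $\sum_Uy_U\triangle_U$ is a $\G$-associahedron and all $y_U$ are nonnegative, then $y_U>0$ for each set $U$ of at least two vertices which induces a path. If it is moreover a lattice polytope, then $y_U\ge1$ for these sets.
\end{proposition}

\begin{proof}
The corresponding admissible function is $f(U)=\sum_{U'\subseteq U}y_{U'}$. For distinct $i,j\in U$, we have
\[
\partial_{ij}f(U\ssm\{i,j\})=\sum_{\{i,j\}\subseteq U'\subseteq U}y_{U'}.
\]
If $U$ is not a tube, we choose $i$ and $j$ in distinct components and get $y_U=0$. If $U$ induces a path with endpoints $i$ and $j$, then $U$ is the only tube in the sum. So $y_U=\partial_{ij}f(U\ssm\{i,j\})$, which is positive, and is an integer for a lattice polytope.
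\end{proof}

\begin{example}[Layered graphs]
Arrange $n=3k\ge6$ vertices in $k$ layers of size $3$, and join two vertices when they lie in consecutive layers. Any choice of one vertex per layer induces a path. A lattice sum as in Proposition~\ref{prop:simplices} therefore has at least $3^{n/3}$ summands and width at least $3^{n/3-1}$. In comparison, $\Asso(\G)$ has width at most $3n^2$ and extension complexity $O(n^2)$.
\end{example}

\section{Depth polytopes}

The \emph{depth} $\delta(\st)_v$ of a vertex $v$ in a search tree $\st$ is the number of its ancestors, including $v$. Define
\[
\Dep(\G):=\conv\set{\delta(\st)}{\st\text{ search tree on }\G}\qquad\text{and}\qquad\Dep^\uparrow(\G):=\Dep(\G)+\R_{\ge0}^V.
\]
Given nonnegative access frequencies $\omega\in\R_{\ge0}^V$, the cost of $\st$ is $\langle\omega,\delta(\st)\rangle$. Suppose that minimizing $\langle\omega,\cdot\rangle$ over a polyhedron $Q$ gives the optimal cost for all such $\omega$. Then $Q+\R_{\ge0}^V=\Dep^\uparrow(\G)$, and therefore $\xc(Q)\ge\xc(\Dep^\uparrow(\G))-n$. In this section, we show that no such $Q$ has a compact formulation in general, even when the graph is a tree.

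\begin{theorem}
\label{thm:depth}
There is an infinite family of trees $\T$ of diameter $4$ for which $\Dep^\uparrow(\T)$ and $\Dep(\T)$ have extension complexity $2^{\Omega(n/\log n)}$, where $n$ is the number of vertices of $\T$.
\end{theorem}

As usual for such bounds (see~\cite{FioriniEtAl}), we find a face which projects onto a polytope already known to be hard. We use the following result of M.~G\"o\"os, R.~Jain and T.~Watson.

\begin{theorem}[\cite{GoosJainWatson}]
\label{thm:GJW}
There is an infinite family of graphs of bounded degree whose stable set polytopes have extension complexity $2^{\Omega(N/\log N)}$, where $N$ is the number of vertices.
\end{theorem}

\subsection{Depths of a few leaves}

\begin{lemma}
\label{lem:leaves}
Let $\st$ be a search tree on a tree $\T$.
\begin{enumerate}[(i)]
\item Any $s\le3$ leaves of $\T$ have total depth at least $\binom{s+1}{2}$.
\item Let $u^0$ and $u^1$ be two neighbors of a vertex $c$. For $\varepsilon\in\{0,1\}$, let $L^\varepsilon$ be a set of two leaves adjacent to $u^\varepsilon$. Then $L^0\cup L^1$ has total depth at least $9$. Equality holds if and only if, for some $\varepsilon$, the root is $u^\varepsilon$ and the next two roots chosen in the component of $c$ are the leaves of~$L^{1-\varepsilon}$.
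\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any two vertices have total depth at least $3$, which settles $s\le2$. Let $s=3$. If none of the three leaves is the root, each has depth at least $2$. Otherwise the other two stay in a common component, and the total is at least $1+2+3$.

(ii) If the root is one of the four leaves, the total is at least $4+6$ by (i). If the root is none of these leaves and is neither $u^0$ nor $u^1$, then each pair $L^\varepsilon$ stays inside one component, and the total is at least $4+3+3$. If the root is $u^\varepsilon$, both leaves of $L^\varepsilon$ have depth $2$. Those of $L^{1-\varepsilon}$ lie in the component of $c$ and have total depth at least $2+3$, with equality exactly in the stated case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}}

Let $I_1,\dots,I_q$ be $3$-element subsets of $\{1,\dots,p\}$ such that the set
\[
X:=\set{\xi\in\{0,1\}^p}{\xi(I_j)=1\text{ for all }1\le j\le q}
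\]
is nonempty. We define a tree $\T$ as follows. It has a center $c$, with neighbors $u_i^0$ and $u_i^1$ for $1\le i\le p$. Each $u_i^\varepsilon$ carries a set $L_i^\varepsilon$ of two leaves. For each $j$ and each $i\in I_j$, the vertex $u_i^1$ carries one more leaf $\ell_{ij}$. This tree has diameter $4$ and $1+6p+3q$ vertices.

\begin{proposition}
\label{prop:face}
The polytope $\conv(X)$ is an affine image of a face of $\Dep^\uparrow(\T)$.
\end{proposition}

\begin{proof}
We successively minimize $p+q$ linear functions with nonnegative coefficients. After each step, we have a face of the form
\[
\conv\set{\delta(\st)}{\st\in\mathcal{S}}+\cone\set{e_v}{v\in W}.
\]
Here $\mathcal{S}$ is the set of search trees which survived all minimizations so far, and $W$ is the set of vertices whose coefficients were always zero. We write $\delta$ for $\delta(\st)$.

We first minimize $\delta(L_i^0\cup L_i^1)$ for $i=1,\dots,p$. At step $i$, we apply Lemma~\ref{lem:leaves}\,(ii) to the component of $c$ left by the first $3(i-1)$ roots. By induction, the surviving trees are exactly those in which, for each $i$, the ancestors of $c$ at depths $3i-2$, $3i-1$ and $3i$ are a vertex $u_i^\varepsilon$ followed by the two leaves of $L_i^{1-\varepsilon}$. Set $\xi_i:=0$ if this vertex is $u_i^1$, and $\xi_i:=1$ otherwise. All vectors $\xi\in\{0,1\}^p$ occur, and
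\begin{equation}
\label{eq:bits}
\xi_i=\delta(L_i^1)-(6i-2)\qquad\text{and}\qquad1-\xi_i=\delta(L_i^0)-(6i-2).
\end{equation}
If $\xi_i=0$, the leaves $\ell_{ij}$ have depth $3i-1$. If $\xi_i=1$, they remain in the component of $c$, whose root now has depth $3p+1$.

We then minimize, for $j=1,\dots,q$, the function
\[
g_j:=\sum_{i\in I_j}\Big(\delta_{\ell_{ij}}-(3i-1)(1-\xi_i)-\big(3p+j+\tfrac12\big)\,\xi_i\Big).
\]
Writing $-(1-\xi_i)=\xi_i-1$ and $-\xi_i=(1-\xi_i)-1$, we see from~\eqref{eq:bits} that $g_j$ agrees on the surviving trees with a constant plus a nonnegative linear function of $\delta$. We claim that a surviving tree passes step $j$ if and only if $\xi(I_j)=1$ and the ancestor of $c$ at depth $3p+j$ is the leaf $\ell_{ij}$ with $\xi_i=1$.

Assume the claim for the previous steps. The current component of $c$ then has its root at depth $3p+j$, and contains exactly $s:=\xi(I_j)$ of the three leaves $\ell_{ij}$. The value $g_j$ is the total depth of these $s$ leaves in the search tree of this component, minus $3s/2$. By Lemma~\ref{lem:leaves}\,(i),
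\[
g_j\ge\binom{s+1}{2}-\frac{3s}{2}=\frac{(s-1)^2-1}{2}\ge-\frac12.
\]
Moreover, $g_j=-1/2$ exactly when $s=1$ and this leaf is the root of the component. Every $\xi\in X$ comes from a surviving tree with this property. Since $X\ne\varnothing$, the minimum is $-1/2$ and the claim follows.

After the last step, the vectors $\xi$ of the surviving trees are precisely those of $X$. The first equality of~\eqref{eq:bits} defines an affine map $\delta\mapsto\xi$ which involves no coordinate of $W$. It sends the last face onto $\conv(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Consider a graph on $N$ vertices given by Theorem~\ref{thm:GJW}. We take one variable $\xi_v$ per vertex and one variable $\xi_e$ per edge, and we impose $\xi_u+\xi_v+\xi_e=1$ for each edge $e=uv$. Forgetting the edge variables projects $\conv(X)$ onto the stable set polytope of the graph. Since the degree is bounded, the tree $\T$ has $n=\Theta(N)$ vertices. Proposition~\ref{prop:face} gives the bound for $\Dep^\uparrow(\T)$. The bound for $\Dep(\T)$ follows from $\xc(\Dep(\T))\ge\xc(\Dep^\uparrow(\T))-n$.
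\end{proof}

\end{document}
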